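\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\O{{\mathscr O}}
\def\I{{\mathscr I}}
\def\db{\bar\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mer}{Mer}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\def\Hod{M_{\mathrm{Hod}}}

\title{On twistor spaces of algebraic dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the twistor space of a hyperk\"ahler manifold has algebraic dimension 1 as soon as the manifold contains a compact complex Lagrangian torus. This determines the meromorphic functions on the Deligne--Hitchin twistor space of a curve of genus at least 2, for every reductive group. For $\GL_n$ and $\SL_n$ we also prove that the twistor fibres are the only prime divisors.
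\end{abstract}

\maketitle
\thispagestyle{empty}

The twistor space $\pi:Z\to\PP^1$ of a hyperk\"ahler manifold $M$ encodes the metric in holomorphic terms, and it is natural to ask how close $Z$ is to being algebraic. The basic invariant is the algebraic dimension $a(Z)$, the transcendence degree of the field $\Mer(Z)$ of meromorphic functions. Since $Z$ contains curves with ample normal bundle, one has $1\le a(Z)\le\dim Z$ even if $M$ is not compact \cite{Har68,Ver14}. Verbitsky \cite{Ver14} showed that both extremes occur: $a(Z)=1$ if $M$ is compact, while $a(Z)=\dim Z$ for hyperk\"ahler quotients of a vector space, such as quiver varieties.

Hitchin's moduli spaces belong to neither class. Their twistor spaces, the Deligne--Hitchin spaces, are glued from two quasi-projective varieties, and all their fibres are algebraic. In rank one, the algebraic dimension was stated to be maximal in \cite[Proposition 4.2]{BH17}. Huang \cite{Hua26} recently corrected this value to 1, using the description of $Z$ as the quotient of a vector bundle by a lattice. By mapping such quotients into the spaces for $\GL_n$ and $\SL_n$, he also showed that these are not algebraic varieties. That argument does not determine their meromorphic functions, and as far as we know, the algebraic dimension has remained unknown for non-abelian groups in genus at least 2.

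We solve this problem by means of a general result, in which $M$ need not be complete or algebraic. Throughout, $\lambda$ is the coordinate on $\PP^1$.

\begin{theorem}\label{general}
Let $(M,I,J,K)$ be a connected hyperk\"ahler manifold with twistor space $Z$. Suppose that $(M,I)$ contains a compact coisotropic complex submanifold with semipositive canonical bundle, for instance a Lagrangian torus. Then
$$h^0(Z,L)\le d+1$$
for every holomorphic line bundle $L$ of degree $d\ge 0$ on the twistor lines, and $\Mer(Z)=\CC(\lambda)$.
\end{theorem}

If $M$ is compact, we may take the submanifold to be $M$ itself, which recovers Verbitsky's theorem. Taking instead a general fibre of the Hitchin map gives the following.

\begin{theorem}\label{DH}
Let $X$ be a smooth complex projective curve of genus $g\ge2$ and let $G$ be a connected reductive group. Let $Z$ be a connected component of the regular locus of the Deligne--Hitchin twistor space of $X$ and $G$. Then $\Mer(Z)=\CC(\lambda)$. In particular, every holomorphic map from $Z$ to a quasi-projective variety factors through $\pi$.
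\end{theorem}

The regular locus is defined in Section \ref{moduli}; for $\GL_n$ and $\SL_n$ it is the stable locus. Neither coisotropy nor semipositivity can be dropped from Theorem \ref{general}, as the examples in Section \ref{examples} show.

A complex manifold can have divisors which are not detected by its meromorphic functions. Our last result excludes these for the groups considered in \cite{Hua26}.

\begin{theorem}\label{divisors}
In Theorem \ref{DH}, suppose that $G=\GL_n$ or $\SL_n$. Then every irreducible closed analytic hypersurface of $Z$ is a fibre of $\pi$.
\end{theorem}

For these groups the complement of the stable locus has codimension at least 2, so both theorems hold for the full singular Deligne--Hitchin space as well.

We bound sections by their leading terms along submanifolds. For submanifolds with ample normal bundle this technique goes back to Hartshorne \cite{Har68}; it is applied to twistor lines in \cite{Ver14} and to numerical dimensions of divisors in \cite{Ott16}. We use it along a twistor line, and also along the two copies of the coisotropic submanifold over $\lambda=0$ and $\lambda=\infty$, whose normal bundles are not ample. Comparing the two copies forces $L$ to have degree zero on them, and the K\"ahler class then obstructs all leading terms except powers of $\lambda$.

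\section{Twistor spaces}

Let $M$ be a connected hyperk\"ahler manifold of real dimension $4r>0$, and put $\omega=\omega_I$ and $\Omega=\omega_J+i\omega_K$. We recall the construction in \cite{HKLR87}. The induced complex structures are parametrized by $\PP^1$, and we write $M_\lambda$ for the corresponding complex manifolds. Here $M_0=(M,I)$ and $M_\infty=(M,-I)$, and for $\lambda\in\CC$ the form
\begin{equation}\label{Omega}
\Omega_\lambda=\Omega+2\lambda\omega-\lambda^2\overline\Omega
\end{equation}
is holomorphic symplectic on $M_\lambda$. The \emph{twistor space} is $Z=M\times\PP^1$, whose complex structure at $(x,\lambda)$ is the sum of those of $M_\lambda$ and $\PP^1$. The \emph{twistor lines} $\{x\}\times\PP^1$ are holomorphic curves with normal bundle $\O(1)^{\oplus 2r}$. A line bundle has the same degree on all of them.

A complex submanifold $Y\subset M_0$ is \emph{coisotropic} if the $\Omega$-orthogonal $F$ of $T_Y$ is contained in $T_Y$, and \emph{Lagrangian} if $F=T_Y$. In either case $\dim Y\ge r>0$. We say that $K_Y$ is \emph{semipositive} if its first Chern class contains a smooth semipositive $(1,1)$-form.

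\subsection{Deligne--Hitchin spaces}\label{moduli}

Let $X$ and $G$ be as in Theorem \ref{DH}. A \emph{$\lambda$-connection} on a vector bundle $E$ is a $\CC$-linear map $\nabla:E\to E\otimes K_X$ with $\nabla(fe)=f\nabla e+\lambda\, e\otimes df$, and there is an analogous notion for $G$-bundles. Semistable triples $(\lambda,E,\nabla)$ with vanishing rational Chern classes have a quasi-projective moduli space $\Hod(X,G)\to\CC$ \cite{Sim94,Sim97}. Its fibre over $0$ parametrizes Higgs bundles. Its restriction to $\CC^*$ is biholomorphic to the product of $\CC^*$ and the character variety. The \emph{Deligne--Hitchin space} is obtained by gluing $\Hod(X,G)$ and $\Hod(\overline X,G)$ along this product, by $(\rho,\lambda)\mapsto(\rho,\lambda^{-1})$. Its \emph{regular locus} consists of the stable objects whose automorphism group is the centre of $G$. We need two standard facts.

\begin{proposition}\label{facts}
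Let $Z$ be a connected component of the regular locus.
\begin{enumerate}[(i)]
\item \cite{Hit87a,Fuj91}, \cite[Theorem 4.2]{Sim97} $Z$ is the twistor space of a connected hyperk\"ahler manifold $M$, and $M_0$ is the corresponding space of Higgs bundles.
\item \cite{Hit87b,Fal93,DP12} The connected components of a general fibre of the Hitchin map on $M_0$ are compact Lagrangian tori.
\end{enumerate}
\end{proposition}

\subsection{Examples}\label{examples}

(i) In real dimension four every curve is Lagrangian. So Theorem \ref{general} applies whenever $M_0$ contains a smooth compact curve of positive genus. This covers the gravitational instantons constructed from rational elliptic surfaces in \cite{Hei12}.

(ii) It applies to the moduli spaces of parabolic and irregular Higgs bundles of \cite{BB04}, whenever the Hitchin map has a smooth compact Lagrangian torus as a fibre.

(iii) If $Y$ is a compact real-analytic K\"ahler manifold, a neighbourhood of the zero section of $T^*Y$ is hyperk\"ahler \cite{Fei01}. Its twistor space has algebraic dimension 1 if $K_Y$ is semipositive, e.g., trivial or ample.

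(iv) The Eguchi--Hanson space $T^*\PP^1$ contains a Lagrangian $\PP^1$ and has $a(Z)=3$ by \cite{Ver14}. So some hypothesis on $K_Y$ is needed.

(v) For an elliptic curve $E$, the flat manifold $T^*E\times\CC^2$ contains $E$, which is not coisotropic. Its twistor space maps onto the total space of $\O(1)^{\oplus2}$, so $a(Z)\ge3$.

\section{Proof of Theorems \ref{general} and \ref{DH}}

\subsection{Leading terms}

Let $S\subset Z$ be a connected closed submanifold with ideal sheaf $\I$, and let $s\neq0$ be a section of a line bundle $L$ on a connected neighbourhood of $S$. The \emph{order} of $s$ along $S$ is the largest $k$ such that $s$ is a section of $\I^k\otimes L$. Its \emph{leading term} is its image in
$$H^0(S,\I^k/\I^{k+1}\otimes L)=H^0(S,\Sym^kN_S^*\otimes L),$$
which is non-zero.

\begin{lemma}\label{mult}
Let $L$ be a line bundle on $Z$ of degree $d$ on the twistor lines. A non-zero section of $L$ has multiplicity at most $d$ at every point. In particular, a non-empty closed hypersurface of $Z$ meets every twistor line.
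\end{lemma}

\begin{proof}
Let $s$ have multiplicity $\mu$ at $z$, and order $k$ along the twistor line $\ell$ through $z$. The leading term is a non-zero section of a sum of copies of $\O(d-k)$. In coordinates $(t,w)$ centred at $z$ with $\ell=\{w=0\}$, it is $\sum_{|\alpha|=k}a_\alpha(t)w^\alpha$, where each $a_\alpha$ vanishes at $0$ to order at least $\mu-k$. Hence $\mu-k\le d-k$. For the last statement, note that a hypersurface missing a twistor line would have $d=0$.
\end{proof}

From now on $Y\subset M_0$ is a compact coisotropic submanifold with $K_Y$ semipositive. We may assume that it is connected, of dimension $m$. Let $N^*$ be its conormal bundle \emph{in $Z$}. For a line bundle $L$ defined on $Y$, put
$$\deg_YL=\int_Yc_1(L)\wedge\omega^{m-1}.$$
The map $(v,h)\mapsto\iota_v\Omega+h\,d\lambda$ identifies $F\oplus\O_Y$ with $N^*$ as smooth vector bundles.

\begin{lemma}\label{conormal}
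Under this identification, the holomorphic structure of $N^*$ is given by
$$\db(v,h)=\bigl(\db v,\ \db h-2\iota_v\omega|_Y\bigr).$$
\end{lemma}

\begin{proof}
Types of forms and vectors refer to $I$ unless stated otherwise. By \eqref{Omega}, the $(1,0)$-forms of $M_\lambda$ are the forms $\iota_v\Omega+2\lambda\iota_v\omega$ with $v\in T^{1,0}M_0$. Let $f=f_0+\lambda f_1+\cdots$ be a local holomorphic function on $Z$, where the $f_i$ are smooth functions on $M$. Since $f$ is holomorphic on each $M_\lambda$, comparing types and powers of $\lambda$ gives
$$\db f_0=0,\qquad \db f_1=2\iota_v\omega,\qquad\text{where }\ \iota_v\Omega=df_0.$$
If $f$ vanishes on $Y$, then $v|_Y$ is a holomorphic section of $F\subset T_Y$, and the section $df$ of $N^*$ corresponds to $(v|_Y,f_1|_Y)$. So the operator in the statement kills all such sections $df$. It satisfies the Leibniz rule, and these sections generate $N^*$ locally, so it is the $\db$-operator of $N^*$.
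\end{proof}

\begin{lemma}\label{leading}
Let $L$ be a line bundle on $Y$ and let $k\ge0$.
\begin{enumerate}[(i)]
\item If $\deg_YL<0$, then $H^0(Y,\Sym^kN^*\otimes L)=0$.
\item If $\deg_YL=0$, then $H^0(Y,\Sym^kN^*\otimes L)=(d\lambda)^k\cdot H^0(Y,L)$, and this space has dimension at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Yau's theorem \cite{Yau78}, the class of $\omega|_Y$ contains a K\"ahler form $\omega'$ with seminegative Ricci curvature. Give $L$ a Hermitian metric of constant mean curvature with respect to $\omega'$; the constant has the sign of $\deg_YL$. For every $j\ge0$, the mean curvature of $\Sym^jT_Y\otimes L$ is then negative definite in case (i) and seminegative in case (ii). By the Bochner principle \cite[Ch.~III, \S1]{Kob87}, the holomorphic sections of this bundle are zero in case (i) and parallel in case (ii).

For a $(1,1)$-form $\eta$ on $Y$, extend the contraction $v\mapsto\iota_v\eta$ as a derivation to a map
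$$c_\eta:\Sym^jT_Y\otimes L\to\Lambda^{0,1}_Y\otimes\Sym^{j-1}T_Y\otimes L.$$
Write a non-zero holomorphic section of $\Sym^kN^*\otimes L$ as $\sum_{i\le j}u_i\,(d\lambda)^{k-i}$, where $u_i$ is a smooth section of $\Sym^iF\otimes L\subset\Sym^iT_Y\otimes L$ and $u_j\ne0$. By Lemma \ref{conormal}, $u_j$ is holomorphic. This proves (i).

In case (ii), $u_j$ is parallel. Suppose that $j\ge1$. Lemma \ref{conormal} gives $\db u_{j-1}=2c_\omega(u_j)$. Since $\omega'-\omega|_Y$ is $\db$-exact and $u_j$ is holomorphic, it follows that $\beta=c_{\omega'}(u_j)$ is $\db$-exact, say $\beta=\db\gamma$. But $\beta$ is parallel, so $\db^*\beta=0$, and
$$\|\beta\|^2=\langle\db^*\beta,\gamma\rangle=0.$$
As $\omega'$ is non-degenerate, this says that all first partial derivatives of $u_j$ vanish, where $u_j$ is viewed as a form of degree $j\ge1$ on each cotangent space. Thus $u_j=0$, a contradiction. So $j=0$. Finally $h^0(Y,L)\le1$, because sections of $L$ are parallel.
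\end{proof}

\begin{lemma}\label{degzero}
If a line bundle $L$ on $Z$ has a non-zero section, then $\deg_YL=0$.
\end{lemma}

\begin{proof}
The leading term of the section along $Y=Y\times\{0\}$ is non-zero, so $\deg_YL\ge0$ by Lemma \ref{leading}(i).

The hyperk\"ahler structure $(-I,J,-K)$ has the same twistor space, with $0$ and $\infty$ exchanged. Its K\"ahler form is $-\omega$ and its symplectic form is $\overline\Omega$. The conjugate manifold $\overline Y=Y\times\{\infty\}$ is again coisotropic with semipositive canonical bundle. So the same argument gives
$$\int_{\overline Y}c_1(L)\wedge(-\omega)^{m-1}\ge0.$$
The two embeddings of $Y$ in $M\times\PP^1$ are homotopic, so $c_1(L)$ has the same restriction to both. The orientations of $Y$ and $\overline Y$ differ by $(-1)^m$. Hence this integral equals $-\deg_YL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $H^0(Z,L)\ne0$, so that $\deg_YL=0$ by Lemma \ref{degzero}. By Lemma \ref{mult}, a non-zero section has order at most $d$ along $Y$. Filtering by this order and using Lemma \ref{leading}(ii), we get
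$$h^0(Z,L)\le\sum_{k=0}^dh^0(Y,\Sym^kN^*\otimes L)\le d+1.$$

Now let $f\in\Mer(Z)$. Write $f=s_1/s_0$, where $s_0,s_1$ are sections of the line bundle $L$ of the polar divisor of $f$, and let $d\ge0$ be its degree. The $(e+1)^2$ products $s_0^{e-i}s_1^i\lambda^j$, for $0\le i,j\le e$, are sections of $L^e\otimes\pi^*\O(e)$, which has at most $e(d+1)+1$ independent sections. For large $e$ we obtain a non-zero polynomial $P$ with $P(\lambda,f)=0$. Hence $f$ takes finitely many values on all but finitely many fibres $M_\lambda$. These are connected, so $f$ is constant on them. Restricting to a twistor line not contained in the polar divisor shows that $f$ is a rational function of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DH}]
By Proposition \ref{facts}, Theorem \ref{general} applies to $Z$. Given a holomorphic map from $Z$ to a projective space, the ratios of its coordinates are meromorphic functions, so they depend only on $\lambda$.
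\end{proof}

\begin{remark}
For Lagrangian $Y$, Lemma \ref{conormal} says that $N^*$ is the extension of $T_Y$ by $\O_Y$ defined by the K\"ahler class, which is studied in \cite{GW20}. Contraction with a K\"ahler class, as in Lemma \ref{leading}(ii), was used by Hitchin \cite{Hit90} for symmetric tensors on the moduli space of stable bundles.
\end{remark}

\section{Proof of Theorem \ref{divisors}}

We first treat $G=\SL_n$ with $n\ge2$. Let $Y\subset M_0$ be a Lagrangian torus as in Proposition \ref{facts}. Put $H=Z\setminus M_\infty$. This is the stable locus of $\Hod(X,G)$, a smooth irreducible quasi-projective variety.

\begin{lemma}\label{functions}
Every holomorphic function on $H$ is a function of $\lambda$.
\end{lemma}

\begin{proof}
Let $f$ be such a function and fix $y\in Y$. After subtracting the entire function $f(y,\lambda)$ of $\lambda$, we may assume that $f$ vanishes on $\{y\}\times\CC$. If $f\ne0$, then by Lemma \ref{leading}(ii) its leading term along $Y$ is $c\,(d\lambda)^k$ for a constant $c\neq0$. Then $f(y,\lambda)=c\lambda^k+O(\lambda^{k+1})$, which is a contradiction.
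\end{proof}

Compare \cite{BR05}, where algebraic functions and line bundles on a moduli space of logarithmic connections are determined.

The action $t\cdot(\lambda,E,\nabla)=(t\lambda,E,t\nabla)$ of $\CC^*$ on $H$ extends to $Z$; on the chart belonging to $\overline X$, the element $t$ acts by $t^{-1}$. Let $B$ be the moduli space of stable bundles on $X$ of rank $n$ with trivial determinant. Let $Z^+\subset H$ be the Zariski open set where $E$ itself is stable. It is a vector bundle over $B$, and the action is scalar multiplication, so it extends to a holomorphic map $\CC\times Z^+\to Z^+$. Define $Z^-\subset Z\setminus M_0$ in the same way using $\overline X$. The sets
$$A^+=(Z\setminus M_\infty)\setminus Z^+,\qquad A^-=(Z\setminus M_0)\setminus Z^-$$
are invariant closed analytic subsets of the respective charts. By the Narasimhan--Seshadri theorem, the twistor line of an irreducible unitary representation misses both of them. In particular, neither contains a fibre of $\pi$.

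\begin{lemma}\label{extension}
Every meromorphic function on $W=Z^+\cup Z^-$ extends to $Z$.
\end{lemma}

\begin{proof}
We use the following Thullen-type theorem \cite[Theorem 1]{Siu75}: a meromorphic function on the complement of a proper analytic subset of a connected complex manifold extends, provided it extends to an open set meeting every codimension one component of that subset. By symmetry, it is enough to show that every codimension one component $A_1$ of $A^+$ meets $W$.

If not, then $A_1\setminus M_0$ is contained in $A^-$. So it equals $A_2\setminus M_\infty$ for a component $A_2$ of $A^-$. Then $A_1\cup A_2$ is a closed hypersurface of $Z$ which misses a twistor line, contradicting Lemma \ref{mult}.
\end{proof}

The next lemma produces meromorphic functions from a divisor, by recording where it meets the orbits.

\begin{lemma}\label{invariant}
An irreducible hypersurface $D\subset Z$ which is not a fibre is $\CC^*$-invariant.
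\end{lemma}

\begin{proof}
Suppose that $D$ is not invariant, and put $V=Z^+\cap Z^-$. The components of $A^\pm$ are invariant, so $D\cap V$ is dense in $D$. Let $\Sigma^\pm\subset Z^\pm$ be the set of points whose orbit lies in $D$. This is an invariant analytic subset of the irreducible hypersurface $D\cap Z^\pm$, and it is a proper subset since $D$ is not invariant. So it has codimension at least 2 in $Z^\pm$.

For $z\in V$, the orbit map $t\mapsto tz$ extends to a map $\gamma_z:\PP^1\to Z$, which depends holomorphically on $z$. As $V$ is connected, the degree $d$ of $\gamma_z^*\O(D)$ is constant. We obtain a holomorphic map
$$\phi:V\setminus\Sigma^+\to\PP^d,\qquad\phi(z)=\gamma_z^*D,$$
where $\PP^d$ is the space of non-zero polynomials in $t$ of degree at most $d$, up to scalars.

We claim that $\phi$ extends holomorphically to $Z^+\setminus\Sigma^+$. Given $z_0$ in this set, there are $R>0$ and a ball $U\subset Z^+$ around $z_0$ such that $tz\notin D$ for $|t|=R$ and $z\in U$. The solutions of $tz\in D$ with $|t|<R$, counted with multiplicity, are the roots of a monic polynomial $P_z(t)$ of some degree $e$, whose coefficients are holomorphic on $U$. For $z\in U\cap V$, the remaining points $t_1,\dots,t_{d-e}$ of $\gamma_z^*D$ satisfy $R<|t_i|\le\infty$. Therefore
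$$Q_z(t)=\prod_i(1-t/t_i)$$
has bounded holomorphic coefficients on $U\cap V$. By Riemann's extension theorem these extend to $U$, first across $A^-$ in $U\setminus M_0$ and then across $M_0$. Since $Q_z(0)=1$, the polynomial $P_zQ_z$ is never zero, and it gives the required extension.

In the same way $\phi$ extends to $Z^-\setminus\Sigma^-$. The ratios of its coordinates extend meromorphically across $\Sigma^\pm$ by Levi's theorem, and then to $Z$ by Lemma \ref{extension}. By Theorem \ref{DH}, $\phi(z)$ depends only on $\pi(z)$. But a point $z\in V\setminus\Sigma^+$ lies in $D$ exactly when the polynomial $\phi(z)$ vanishes at $t=1$. So a dense subset of $D$ lies in finitely many fibres, and $D$ is a fibre, contrary to assumption.
\end{proof}

\begin{lemma}\label{picard}
The algebraic Picard group of $H$ has rank at most $1$.
\end{lemma}

\begin{proof}
We have $\Pic(Z^+)=\Pic(B)$. So the rank of $\Pic(H)$ is at most the rank of $\Pic(B)$ plus the number of codimension one components of $A^+$. The moduli space of semistable bundles is locally factorial with Picard group $\ZZ$ \cite{DN89}, so $\Pic(B)$ is a quotient of $\ZZ$.

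Suppose that $(g,n)\ne(2,2)$. Then $A^+\cap M_0=M_0\setminus T^*B$ has codimension at least 2 in $M_0$ \cite[Theorem II.6]{Fal93}. Every orbit in $\Hod(X,G)$ has a limit as $t\to0$ \cite[\S10]{Sim97}. Hence the closure of a codimension one component of $A^+$ would meet the fibre $\lambda=0$ in a divisor of that fibre. As the non-stable Higgs bundles have codimension at least 2, this is impossible.

Suppose that $(g,n)=(2,2)$. Then $B$ is the complement of a Kummer quartic in $\PP^3$ \cite{NR69}, so $\Pic(B)$ is finite. We show that $A^+$ has at most one codimension one component. By invariance we may work in the $6$-dimensional fibre $M_1$, which parametrizes irreducible connections. The connections on a given $E$, if there are any, form an affine space of dimension $3+h^0(\End_0E)$. So the irreducible ones give at most a $3$-dimensional subset of $M_1$, and a divisor in $A^+\cap M_1$ requires a $2$-dimensional family of non-stable bundles.

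Such a bundle is an extension of $\xi^{-1}$ by a line bundle $\xi$ with $\deg\xi\ge0$. Let $\epsilon\in H^1(\xi^2)$ be its class. An irreducible connection has non-zero second fundamental form $b\in H^0(\xi^{-2}\otimes K_X)$. If $\deg\xi>0$, then $\xi^2=K_X$, which leaves finitely many bundles. If $\xi^2=\O_X$, the bundles depend on at most one parameter. In the remaining case, $H^1(\xi^2)$ and $H^0(\xi^{-2}\otimes K_X)$ are dual spaces of dimension one. The pairing of $\epsilon$ and $b$ is a constant multiple of $\deg\xi=0$, so $\epsilon=0$. Thus $E=\xi\oplus\xi^{-1}$, and the connections on these bundles form an irreducible family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisors}]
Let $G=\SL_n$ with $n\ge2$, and suppose that $D$ is an irreducible hypersurface which is not a fibre. By Lemma \ref{invariant}, it is invariant. The complement of $H$ in $\Hod(X,G)$ has codimension at least 2, so the closure of $D\cap H$ there is analytic, by the Remmert--Stein theorem. After removing the nilpotent Higgs bundles, the quotient of $\Hod(X,G)$ by $\CC^*$ is a proper scheme which compactifies the fibre $\lambda=1$ \cite[\S11]{Sim97}. The closure of $D\cap H$ descends to an analytic subset of this quotient, which is algebraic by Chow's theorem. Hence $D\cap H$ is algebraic.

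The homomorphism $\deg_Y:\Pic(H)\to\RR$ is positive on ample line bundles, so by Lemma \ref{picard} its kernel is torsion. By Lemma \ref{degzero}, the class of $D\cap H$ lies in this kernel. So a multiple of $D\cap H$ is the divisor of a regular function on $H$. By Lemma \ref{functions}, $D$ is a fibre, a contradiction.

For $G=\GL_1$ we argue as Huang \cite{Hua26} does for functions. Here $Z$ is the quotient of the total space of $\O(1)^{\oplus2g}$, which is $\PP^{2g+1}\setminus\PP^{2g-1}$, by a lattice of translations. Over each $\lambda\in\CC^*$ this lattice is $2\pi iH^1(X,\ZZ)\subset H^1(X,\CC)$, which is Zariski dense. The preimage of a hypersurface is algebraic, by the theorems of Remmert--Stein and Chow, and it is invariant under the lattice. So it contains every fibre over $\CC^*$ that it meets, and the result follows.

Finally let $G=\GL_n$ with $n\ge2$. Let $M',M''$ be the hyperk\"ahler manifolds for $\SL_n$ and $\GL_1$, with twistor spaces $Z',Z''$. Tensor product gives a surjective holomorphic map
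$$Z'\times_{\PP^1}Z''=M'\times M''\times\PP^1\to Z$$
over $\PP^1$. Let $\widetilde D$ be the preimage of a hypersurface $D$. For $y\in M''$, the submanifold $M'\times\{y\}\times\PP^1$ is isomorphic to $Z'$. So its intersection with $\widetilde D$ is a union of sets $M'\times\{y\}\times\{\lambda\}$. In other words, whether $(x,y,\lambda)$ lies in $\widetilde D$ does not depend on $x$. By the case of $\GL_1$, it does not depend on $y$ either. Hence $D$ is a union of fibres.
\end{proof}

\begin{remark}
The character variety has two algebraic structures as a moduli space of connections, one from $X$ and one from $\overline X$. For $\GL_n$ and $\SL_n$, Theorem \ref{divisors} shows that no hypersurface $\Delta$ is algebraic for both. Otherwise the closure of $\Delta\times\CC^*$ would be algebraic in both charts, and would give a divisor of $Z$ dominating $\PP^1$.
\end{remark}

\end{document}
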